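\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf A telescoping proof of the orthogonality of the\\
Askey-Wilson polynomials for $q$ a root of unity}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For $q$ a primitive $N$th root of unity, Spiridonov and Zhedanov found the
zeros of the $N$th Askey-Wilson polynomial $P_N$, a product formula for the
discrete orthogonality weights, and a summation identity normalizing them.
We give a short proof of these results in the full four-parameter case.
One telescoping sum shows that the values of $P_{N-1}$ at the zeros of $P_N$
obey a two-term recurrence, and the weights are read off from it.
As a by-product, the $N$th power of the normalization constant is expressed
as a finite product.
\end{abstract}

\section{Introduction}

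Let monic polynomials be generated by the recurrence
\begin{equation}
P_{n+1}(x)+b_nP_n(x)+u_nP_{n-1}(x)=xP_n(x),\qquad P_0=1,\quad P_1=x-b_0,
\label{rec}
\end{equation}
with complex coefficients, and put $h_0=1$, $h_n=u_1\cdots u_n$. Suppose that
$h_{N-1}\ne0$ and that $P_N$ has simple zeros $x_0,\dots,x_{N-1}$. Then
$P_{N-1}(x_s)\neq0$, and for $0\le n,m\le N-1$
\begin{equation}
\sum_{s=0}^{N-1}w_sP_n(x_s)P_m(x_s)=h_n\delta_{nm},\qquad
w_s=\frac{h_{N-1}}{P_{N-1}(x_s)P_N'(x_s)}.
\label{orth}
\end{equation}
This classical fact (see \cite{At}) is proved in a few lines in the Appendix.

The Askey-Wilson polynomials \cite{AW,GR} correspond to
$u_n=\xi_n\eta_{n-1}$ and $b_n=a+a^{-1}-\xi_n-\eta_n$, where $g=abcd$ and
\begin{equation}
\begin{split}
\xi_n&=\frac{a(1-q^n)(1-bcq^{n-1})(1-bdq^{n-1})(1-cdq^{n-1})}
{(1-gq^{2n-2})(1-gq^{2n-1})},\\
\eta_n&=\frac{(1-abq^n)(1-acq^n)(1-adq^n)(1-gq^{n-1})}
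{a(1-gq^{2n-1})(1-gq^{2n})}.
\end{split}
\label{coef}
\end{equation}
We write $(z)_k=(1-z)(1-zq)\cdots(1-zq^{k-1})$ and
$(y,z,\dots)_k=(y)_k(z)_k\cdots$. With $x=t+t^{-1}$, the standard series for
these polynomials is
\begin{equation}
P_n(x)=D_n\sum_{k=0}^n\frac{(q^{-n},gq^{n-1},at,a/t)_k}{(q,ab,ac,ad)_k}\,q^k,
\qquad D_n=\frac{(ab,ac,ad)_n}{a^n(gq^{n-1})_n},
\label{series}
\end{equation}
an equality of rational functions of $q,a,b,c,d,t$. Nothing else about the
Askey-Wilson polynomials will be assumed.

From now on $q$ is a primitive $N$th root of unity, $N\ge2$, and
\begin{equation}
\text{none of } g,\ ab,\ ac,\ ad,\ bc,\ bd,\ cd \text{ is a power of } q.
\label{cond}
\end{equation}
Since the formulas contain divisions by the parameters, we take $g\ne0$;
vanishing parameters are covered at the end of Section 3. The coefficients
$b_n,u_n$ are then finite, and $h_{N-1}\ne0$.

Spiridonov and Zhedanov \cite{SZ} made (\ref{orth}) explicit in this setting.
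Theorems 1 and 2 below are their results. The main difficulty is that
$P_{N-1}(x_s)$ is a sum of $N$ terms, whereas $w_s/w_0$ turns out to be a
product. For some subfamilies they evaluated this sum by classical summation
theorems. In the general case they derived a second-order difference equation
for all $P_n$ from a contiguous relation, constructed a symmetrizing factor,
checked its periodicity by a separate identity, summed by parts, and identified
the resulting weight with (\ref{orth}). The survey \cite{CS} takes the same
route. Castillo \cite{Ca} recently recovered the weights within a general
theory of classical functionals, using a functional equation for the measure
and a recursion for its moments. The product formula has been applied to a
continued fraction in \cite{IS}.

Here we compare $P_{N-1}(x_{s+1})$ with $P_{N-1}(x_s)$ directly. A suitable
combination of the two sums telescopes, and its boundary term is a multiple of
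$P_N(x_s)=0$. This one computation replaces all the steps just listed, and no
summation theorem or functional equation for the measure is needed.
Section 2 prepares the ground and essentially follows \cite{SZ}. The
simplification is in Section 3.

The ingredients have known relatives. Equation (\ref{first}) below is what the
raising (backward shift) relation for the Askey-Wilson polynomials
\cite{KM,KS} becomes in degree $N$, although we prove it from scratch.
Identities like (\ref{step}) underlie recurrences for the Askey-Wilson integral
and its extensions; see, e.g., \cite{IW}. Telescoping over a full period was
applied to other root-of-unity sums by Krattenthaler and Zudilin \cite{KZ}.

\section{Zeros of $P_N$ and the first form of the weights}

Let $e_j$ be the elementary symmetric functions of $a,b,c,d$. For any $q\ne0$
and any $t,v$ with $qtv=1$, we have $(1-at)(1-av)=1-a(t+v)+a^2/q$, and
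multiplying out gives
\begin{multline}
(1-ab/q)(1-ac/q)(1-ad/q)-(1-g/q^2)(1-at)(1-av)\\
=aq^{-2}\bigl[(q^2-g)(t+v)-qe_1+e_3\bigr].
\label{alg}
\end{multline}
This identity will give both the zeros and the weights.

Take $n=N$ in (\ref{series}) and let the base tend to our root of unity.
By (\ref{rec}) and (\ref{cond}), $P_N$ varies continuously. The terms with
$0<k<N$ disappear, because they contain $1-q^{-N}$ and their denominators have
nonzero limits. The coefficient of the last term is fixed by the fact that
$P_N$ is monic. Since $(z)_N=1-z^N$, we obtain
\begin{equation}
\begin{split}
P_N(x)&=D_N-a^{-N}(1-a^Nt^N)(1-a^Nt^{-N}),\\
D_N&=\frac{(1-a^Nb^N)(1-a^Nc^N)(1-a^Nd^N)}{a^N(1-g^N)}\ne0.
\end{split}
\label{PNa}
\end{equation}
Now use (\ref{alg}) with $1$ in place of $q$ and with $a,b,c,d,t$ replaced by
their $N$th powers. It turns (\ref{PNa}) into
\begin{equation}
P_N(x)=t^N+t^{-N}-E_N,
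\label{PN}
\end{equation}
where
\[
E_N=\frac{a^N+b^N+c^N+d^N-(abc)^N-(abd)^N-(acd)^N-(bcd)^N}{1-g^N}.
\]

Assume that $E_N\ne\pm2$, and let $r$ be any solution of $r^N+r^{-N}=E_N$.
Then $r^{2N}\ne1$. Put
\begin{equation}
t_s=rq^s,\qquad x_s=t_s+t_s^{-1}.
\label{zeros}
\end{equation}
The numbers $x_0,\dots,x_{N-1}$ are zeros of $P_N$. They are distinct, because
$x_s-x_j=(t_s-t_j)(1-t_s^{-1}t_j^{-1})$. Differentiating (\ref{PN}) gives
$P_N'(x_s)=N(r^N-r^{-N})/(t_s-t_s^{-1})$.

For $n=N-1$ the denominators in (\ref{series}) do not vanish, and
$(q^{-n})_k=(q)_k$ cancels. Thus
\begin{equation}
P_{N-1}(x)=D_{N-1}F(t),\qquad
F(t)=\sum_{k=0}^{N-1}\frac{(g/q^2,at,a/t)_k}{(ab,ac,ad)_k}\,q^k.
\label{F}
\end{equation}
Substitution into (\ref{orth}) proves the first result.

\medskip\noindent
{\bf Theorem 1.} {\it Let {\rm(\ref{cond})} hold and let $E_N\ne\pm2$. Then the
zeros of $P_N$ are simple and are given by {\rm(\ref{zeros})}. The polynomials
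$P_0,\dots,P_{N-1}$ satisfy {\rm(\ref{orth})} with
\begin{equation}
w_s=\frac{h_{N-1}\,(t_s-t_s^{-1})}{ND_{N-1}(r^N-r^{-N})F(t_s)},
\qquad s=0,\dots,N-1.
\label{w1}
\end{equation}}

\section{First-order difference equation and the product form of the weights}

In this section we find the ratio $F(t_{s+1})/F(t_s)$. Put $v=1/(qt)$ and
\[
\sigma_k(t)=t^{-2}(1-aq^kt)(1-bt)(1-ct)(1-dt),\qquad \sigma=\sigma_0.
\]
Since $\sigma(t)=t^{-2}-e_1t^{-1}+e_2-e_3t+gt^2$, the difference
$\sigma(t)-\sigma(v)$ equals $v-t$ times the square bracket in (\ref{alg}).
Replacing $a$ by $aq^k$, and hence $g$ by $gq^k$, we get
\begin{multline}
\sigma_k(t)-\sigma_k(v)=\frac{q^2(v-t)}{aq^k}
\Bigl[(1-abq^{k-1})(1-acq^{k-1})(1-adq^{k-1})\\
-(1-gq^{k-2})(1-atq^k)(1-avq^k)\Bigr].
\label{step}
\end{multline}

The relation $(1-at)(aqt)_k=(at)_k(1-aq^kt)$ shows that
\[
\sigma(t)F(qt)=\sum_{k=0}^{N-1}\frac{(g/q^2,at,av)_k}{(ab,ac,ad)_k}\,
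q^k\sigma_k(t).
\]
Subtract the same formula with $t$ and $v$ interchanged, noting that
$F(qv)=F(1/t)=F(t)$, and insert (\ref{step}). The first product in
(\ref{step}) shortens the denominator by one step, and the second lengthens the
numerator by one step. Hence
\[
\sigma(t)F(qt)-\sigma(v)F(t)=\frac{q^2(v-t)}{a}\sum_{k=0}^{N-1}(G_k-G_{k+1}),
\qquad G_k=\frac{(g/q^2,at,av)_k}{(ab,ac,ad)_{k-1}},
\]
with the usual convention $(z)_{-1}=1/(1-z/q)$. Because $q^N=1$,
\[
G_0-G_N=\frac{(ab,ac,ad)_N-(1-g^N)(1-a^Nt^N)(1-a^Nt^{-N})}{(ab,ac,ad)_{N-1}},
\]
and by (\ref{PNa}) this numerator is $a^N(1-g^N)P_N(x)$. We have proved that
\begin{equation}
\sigma(t)F(qt)-\sigma(v)F(t)
=\frac{q^2a^{N-1}(1-g^N)}{(ab,ac,ad)_{N-1}}\,(v-t)\,P_N(x).
\label{first}
\end{equation}

At $t=t_s$ the right side vanishes. Moreover, $\sigma(t_j^{\pm1})\ne0$ for all
$j$. Indeed, (\ref{PNa}) gives $(1-a^Nr^N)(1-a^Nr^{-N})=a^ND_N\ne0$, and the
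same holds with $b$, $c$ or $d$ in the role of $a$, since $E_N$ and
(\ref{cond}) are symmetric. Therefore
\begin{equation}
\frac{F(t_s)}{F(t_{s+1})}=\frac{\sigma(t_s)}{\sigma(t_{s+1}^{-1})}
=\frac{q^2}{g}\prod_{\theta=a,b,c,d}\frac{1-\theta t_s}{1-t_{s+1}/\theta},
\label{ratio}
\end{equation}
and (\ref{w1}) yields
\begin{equation}
\frac{w_{s+1}}{w_s}=\frac qg\;\frac{1-t_{s+1}^2}{1-t_s^2}
\prod_{\theta=a,b,c,d}\frac{1-\theta t_s}{1-t_{s+1}/\theta}.
\label{wratio}
\end{equation}

It remains to write out the constant in (\ref{w1}). Multiplying the
coefficients (\ref{coef}) gives
\[
h_{N-1}=\frac{(q,ab,ac,ad,bc,bd,cd,g/q)_{N-1}}{(g,g/q)_{2N-2}}.
\]
Here $(q)_{N-1}=N$ and $(g/q)_{2N-2}=(g/q,g/q^2)_{N-1}$, while
$(g)_{2N-2}(1-g/q^2)(1-g/q)=(g)_{2N}=(1-g^N)^2$. Consequently
\begin{equation}
\frac{h_{N-1}}{ND_{N-1}}
=\frac{a^{N-1}(bc,bd,cd)_{N-1}(1-g/q)(1-g/q^2)}{(1-g^N)^2}.
\label{const}
\end{equation}
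Iterate (\ref{wratio}), take $w_0$ from (\ref{w1}) and (\ref{const}), and use
$\sum_sw_s=1$, which is the case $n=m=0$ of (\ref{orth}). This proves the
second result.

\medskip\noindent
{\bf Theorem 2.} {\it Under the hypotheses of Theorem 1, put
$f=a^{1-N}(ab,ac,ad)_{N-1}F(r)$. Then
\begin{equation}
w_s=w_0\Bigl(\frac qg\Bigr)^s\,\frac{1-r^2q^{2s}}{1-r^2}\,
\frac{(ar,br,cr,dr)_s}{(qr/a,qr/b,qr/c,qr/d)_s},
\label{w2}
\end{equation}
where
\begin{equation}
w_0=\frac{(ab,ac,ad,bc,bd,cd)_{N-1}(1-g/q)(1-g/q^2)(r-r^{-1})}
{(1-g^N)^2(r^N-r^{-N})\,f}.
\label{w0}
\end{equation}
In particular,
\begin{multline}
\sum_{s=0}^{N-1}\Bigl(\frac qg\Bigr)^s
\frac{(1-r^2q^{2s})(ar,br,cr,dr)_s}{(qr/a,qr/b,qr/c,qr/d)_s}\\
=\frac{r^{1-N}(1-r^{2N})(1-g^N)^2\,f}
{(ab,ac,ad,bc,bd,cd)_{N-1}(1-g/q)(1-g/q^2)}.
\label{sum}
\end{multline}}

\medskip\noindent
{\it Comments.} Both theorems persist when some parameters vanish. One has
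only to read $D_{N-1}F(t_s)$ as $P_{N-1}(x_s)$, $f$ as
$(g/q^2)_{N-1}P_{N-1}(x_0)$, and $g^s(qr/a,qr/b,qr/c,qr/d)_s$ as
$\prod_{k=1}^s(a-t_k)(b-t_k)(c-t_k)(d-t_k)$. The coefficients $b_n,u_n$ are
regular at $a=0$, the simple root $r$ depends continuously on the parameters,
and the rewritten denominators remain nonzero. So all the formulas extend by
continuity.

The question whether $f$ can be expressed through finite products was raised in
\cite{SZ}. Relation (\ref{ratio}) gives a partial answer. Let $R_n$ be the
product of the values of $P_{n-1}$ at the zeros of $P_n$, counted with
multiplicity. As $n(n-1)$ is even, $R_n$ is also the product of the values of
$P_n$ at the zeros of $P_{n-1}$, where $P_n=-u_{n-1}P_{n-2}$. Thus
$R_n=(-u_{n-1})^{n-1}R_{n-1}$, and
$\prod_sP_{N-1}(x_s)=\prod_{k=1}^{N-1}(-u_k)^k$. This is Schur's formula
\cite[\S6.71]{Sz}. Expressing each $P_{N-1}(x_s)$ through $P_{N-1}(x_0)$ by
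(\ref{ratio}), we find
\begin{equation}
f^N=\bigl[(g/q^2)_{N-1}\bigr]^N\prod_{k=1}^{N-1}(-u_k)^k
\left(\frac{\sigma(t_{k-1})}{\sigma(t_k^{-1})}\right)^{N-k}.
\end{equation}
This determines $f$ and $w_0$ up to an $N$th root of unity, which we do not
identify.

\section{Appendix}

We prove the standard facts used above. The polynomials $(z)_N$ and $1-z^N$
have the same $N$ simple zeros and agree at $z=0$, so they are equal. Dividing
by $1-z$ and letting $z\to1$ gives $(q)_{N-1}=N$.

To prove (\ref{orth}), note first that $P_{N-1}(x_s)\ne0$, for otherwise running
(\ref{rec}) downwards would give $P_0(x_s)=0$. By induction, (\ref{rec}) also
gives the Christoffel-Darboux formula
\[
\sum_{n=0}^{N-1}\frac{P_n(x)P_n(y)}{h_n}
=\frac{P_N(x)P_{N-1}(y)-P_{N-1}(x)P_N(y)}{h_{N-1}(x-y)}.
\]
For $y=x_j$ and $x\to x_s$ the right side tends to $\delta_{sj}/w_s$. In terms
of the square matrices $Q=(P_n(x_s))_{n,s}$, $H=\mathrm{diag}(h_n)$ and
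$W=\mathrm{diag}(w_s)$, this says that $Q^TH^{-1}Q=W^{-1}$. Hence $Q$ is
invertible and $QWQ^T=H$, which is (\ref{orth}).

\end{document}
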